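\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{indentfirst}
\allowdisplaybreaks
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\BP}{{\bf P}}
\newcommand{\BE}{{\bf E}}
\newcommand{\BI}{{\bf I}}
\newcommand{\Var}{{\bf Var}\,}
\newcommand{\Cov}{{\bf Cov}}
\newcommand{\Ent}{{\bf Ent}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\eps}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tendD}{\overset{d}{\longrightarrow}}

\title{Random permanents: The law of the iterated logarithm down to the threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ferber, Montealegre and Vu proved the law of the iterated logarithm for the log-permanent of a random $0/1$ matrix of constant density. We let the density $p_n$ decrease with $n$. Under a natural monotonicity assumption, the two-sided law holds if and only if $\sum np_ne^{-np_n}<\infty$, which is exactly when the permanent is eventually nonzero. The one-sided law survives a little further, and we find where and how its constant drops below $1$.

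The proof also gives the central limit theorem whenever $np_n-\log n\to\infty$ and $p_n$ stays away from $1$. A separate argument extends the law to iid entries with any nonzero mean and finite variance.
\end{abstract}

\section{Introduction}

Two classical theorems describe a sum $S_n$ of $n$ iid random variables with mean $0$ and variance $1$. The central limit theorem (CLT) concerns one large $n$ and says that $S_n/\sqrt n\tendD N(0,1)$. The law of the iterated logarithm (LIL) concerns the whole sequence and says that, with probability one,
$$\limsup_{n\to\infty}\frac{S_n}{\sqrt{2n\log\log n}}=1,\qquad \liminf_{n\to\infty}\frac{S_n}{\sqrt{2n\log\log n}}=-1.$$

Both have analogues for the permanent. Let $X_n$ be the permanent of the top left $n\times n$ corner of an infinite matrix of iid Bernoulli variables with mean $p$. Equivalently, $X_n$ counts the perfect matchings of the random bipartite graph $G(n,n,p)$. Janson \cite{Janson} proved the CLT for $\log X_n$; see \cite{RW} for other entry distributions. Ferber, Montealegre and Vu \cite{FMV1,FMV2} proved that for constant $0<p<1$, with probability one,
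\begin{equation}\label{FMV}
\limsup_{n\to\infty}\frac{\log X_n-\log(n!\,p^n)}{\sqrt{(1-p)/p}\,\sqrt{2\log\log n}}=1.
\end{equation}
In \cite{FMV2} they asked for which densities an LIL holds in sparse models.

Perfect matchings already appear at $p\approx(\log n)/n$ \cite{ER}, while the moment method behind Janson's log-normal laws needs $p$ to be at least of order $n^{-1/2}$. Near the threshold, Glebov and Krivelevich \cite{GK} counted Hamilton cycles and perfect matchings of $G(n,p)$ up to a factor $(1+o(1))^n$, and raised the problem of extending Janson's results to smaller $p$. Recently Koehler and Leung \cite{KL} expanded $\log\per(J+zW)$, in probability, for complex random $W$ and $|z|\ll n^{1/3}$. Here and below $J$ is the all-ones matrix.

To let the density vary, we use the standard coupling. Let $U_{ij}$, $i,j\ge1$, be iid uniform on $[0,1]$, and set
$$M_n:=\big(\BI_{U_{ij}\le p_n}\big)_{i,j\le n},\qquad X_n:=\per M_n,\qquad Y_n:=\log X_n,$$
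with $\log0=-\infty$. The bipartite graph $G_n$ of $M_n$ has the law of $G(n,n,p_n)$, and constant $p_n$ gives the model of \eqref{FMV}. We call a sequence $p_n\in(0,1)$ \emph{regular} if, from some point on, $p_n$ is non-increasing and $np_n$ is non-decreasing. The normalizing constants are
$$\sigma_n:=\sqrt{\frac{1-p_n}{p_n}},\qquad \mu_n:=\BE\log\per\Big(M_n+\frac{J}{n^{3/2}\log^2n}\Big).$$
The small perturbation is there because $\BE Y_n=-\infty$. Our main result is the following.

\begin{theorem}\label{main}
Let $(p_n)$ be regular. If
\begin{equation}\label{test}
\sum_n np_ne^{-np_n}<\infty,
\end{equation}
then with probability one
\begin{equation}\label{LIL}
\limsup_{n\to\infty}\frac{Y_n-\mu_n}{\sigma_n\sqrt{2\log\log n}}=1,\qquad
\liminf_{n\to\infty}\frac{Y_n-\mu_n}{\sigma_n\sqrt{2\log\log n}}=-1.
\end{equation}
If the series diverges, then with probability one $X_n=0$ infinitely often, so \eqref{LIL} fails for every choice of normalizing constants.
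\end{theorem}

For instance, if $np_n=\log n+a\log\log n$, then \eqref{LIL} holds exactly when $a>2$. In \eqref{LIL} one can replace $\mu_n$ by a median of $Y_n$. If $p_n\ge n^{-2/3}$, one can also replace it by
\begin{equation}\label{explicit}
\log(n!\,p_n^n)-\frac{1-p_n}{2p_n},
\end{equation}
so the theorem contains \eqref{FMV}. Both remarks are justified in Section \ref{tool}.

We leave two questions open.

\vskip2mm
\noindent{\bf Problem.} Find a closed form for $\mu_n$, up to $o(\sigma_n)$, in the whole range.

\vskip2mm
\noindent{\bf Problem.} The example of a sparse model suggested in \cite{FMV2} gives the entry $ij$ the mean $p(\max\{i,j\})$. That matrix is inhomogeneous, and we do not treat it. Does it obey an LIL down to its threshold?

\vskip2mm
Section \ref{tool} contains two further theorems and the concentration lemma on which Theorem \ref{main} rests. We prove the lemma in Section \ref{lemma}, and the theorems in Sections \ref{theorem} and \ref{general}. Two routine estimates on random graphs, and the standard inequalities we need, are in the Appendix. Throughout, $n$ is sufficiently large, and $C$ denotes a constant that may change from line to line.

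\section{Further statements and the main technical lemma}\label{tool}

\subsection{Bernoulli matrices below the threshold}

The one-sided statement \eqref{FMV} is not destroyed by occasional zeros of $X_n$, so it can hold when \eqref{test} fails. The relevant parameter is
$$\nu_n:=2ne^{-np_n},$$
which near the threshold is asymptotic to the expected number of isolated vertices of $G_n$.

\begin{theorem}\label{window}
Let $(p_n)$ be regular, and suppose that $\nu_n/\log\log n\to c\in[0,\infty]$. If $c<2$, then with probability one
$$\limsup_{n\to\infty}\frac{Y_n-\mu_n}{\sigma_n\sqrt{2\log\log n}}=\sqrt{\min\{1,2-c\}}.$$
If $c>2$, then with probability one $X_n=0$ for all large $n$.
\end{theorem}

Thus the one-sided LIL holds down to $np_n=\log n-\log\log\log n+\log2$, and fails if this is lowered by any positive constant. We do not treat the boundary case $c=2$.

\subsection{Matrices with arbitrary entries}

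When the distribution of the entries is fixed, the assumptions of the classical LIL suffice, provided that the mean is not zero. The entries may take both signs.

\begin{theorem}\label{iid}
Let $\xi_{ij}$, $i,j\ge1$, be iid real random variables with mean $\alpha\ne0$ and variance $0<\tau^2<\infty$. With probability one,
$$\frac{\per(\xi_{ij})_{i,j\le n}}{n!\,\alpha^n}=\exp\Big(\frac1{n\alpha}\sum_{i,j\le n}(\xi_{ij}-\alpha)-\frac{\tau^2}{2\alpha^2}+o(1)\Big).$$
In particular, \eqref{LIL} holds with $Y_n=\log|\per(\xi_{ij})_{i,j\le n}|$, $\mu_n=\log(n!\,|\alpha|^n)$ and $\sigma_n=\tau/|\alpha|$.
\end{theorem}

\subsection{Concentration of the log-permanent}

As in \cite{Janson,FMV1}, we compare the log-permanent with the number of edges. Let $A=(a_{ij})$ be an $n\times n$ matrix of iid Bernoulli variables with mean $p$. Put
$$d:=np,\qquad X:=\per A,\qquad E:=\sum a_{ij},\qquad \eps:=n^{-3/2}(\log n)^{-2},$$
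and $\mu(n,p):=\BE\log\per(A+\eps J)$, so that $\mu_n=\mu(n,p_n)$.

\begin{lemma}\label{conc}
There is an absolute constant $C$ such that the following holds for $\log n-\log\log n\le d\le n$ and $1\le t\le2\log n$. With probability at least $1-3e^{-t}$, either $X=0$ or
\begin{equation}\label{conceq}
\Big|\log X-\mu(n,p)-\frac{E-n^2p}{d}\Big|\le\frac C{\sqrt p}\Big(\sqrt{\frac td}+n^{-0.03}\Big).
\end{equation}
Moreover,
\begin{equation}\label{centre}
\mu(n,p)=\log(n!\,p^n)-\frac{1-p}{2p}+O\Big(\frac n{d^2}+\frac{\sqrt n}d\Big).
\end{equation}
\end{lemma}

The error in \eqref{centre} is $O(p^{-1/2})$ for $p\ge n^{-2/3}$, which justifies \eqref{explicit}.

Let $E_n$ be the number of edges of $G_n$, and let $E_n^*:=(E_n-\BE E_n)/\sqrt{\Var E_n}$. Then $(E_n-n^2p_n)/(np_n)=\sigma_nE_n^*$. Taking $t=2\log n$ and using the Borel--Cantelli lemma, we obtain the following.

\begin{corollary}\label{compare}
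Suppose that $\sup p_n<1$ and $np_n\ge\log n-\log\log n$ for large $n$. With probability one, for all large $n$ with $X_n>0$,
$$\frac{Y_n-\mu_n}{\sigma_n}=E_n^*+O(1).$$
\end{corollary}

If $np_n-\log n\to\infty$, then $\BP(X_n=0)\to0$ by \cite{ER}. So the choice $t=\sqrt{\log n}$ extends Janson's CLT to the threshold.

\begin{corollary}\label{CLT}
If $\sup p_n<1$ and $np_n-\log n\to\infty$, then $(Y_n-\mu_n)/\sigma_n\tendD N(0,1)$. In particular, any median of $Y_n$ equals $\mu_n+o(\sigma_n)$.
\end{corollary}

\section{Proof of the concentration lemma}\label{lemma}

We work with the positive matrix $B=(b_{ij}):=A+\eps J$ and its permanent $Z$, and remove $\eps$ at the end. The main step is to show that the cofactors of $B$ are nearly equal. The ratio of two cofactors is the ratio of two independent random averages of the cofactors of a smaller matrix, and we show that this recursion is a contraction. Only $O(\log n)$ steps are needed. For this reason the argument still works after an exponential tilt of the measure, and this lets us apply the entropy method.

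The recursion is a form of the cavity method, used for matchings in \cite{ZM,BLS}. Comparability of cofactors, obtained in a different way, is central to the work of Johansson, Kahn and Vu \cite{JKV}.

\subsection{One step of the recursion}

Write $\av u$ for the average of the coordinates of a vector $u$. Functions of vectors are taken coordinatewise. For a positive vector $u$ and an exponent $s$, let
$$\Phi_\pm(u):=\big\langle(u/\av u)^{\pm s}\big\rangle,\qquad \Phi(u):=\Phi_+(u)\Phi_-(u)=\av{u^s}\av{u^{-s}}.$$
Jensen's inequality gives $\Phi_\pm\ge1$ for $s\ge1$. We also set
$$h(x):=x^s-1-s(x-1),\qquad H(y):=\begin{cases}y^2,&|y|\le1,\\ |y|^s,&|y|>1.\end{cases}$$
Uniformly for $3/2\le s\le s_0$ and $x\ge0$, the quantities $h(x)$ and $H(x-1)$ agree up to constant factors. Also $H(y+z)=O(H(y)+H(z))$.

\begin{lemma}\label{step}
For $s_0\ge2$ and $\theta>0$ there are $C,D_0$ with the following property. Let $3/2\le s\le s_0$, and let $a_1,\dots,a_N$ be iid Bernoulli with mean $p\ge\eps$. Assume that $D:=Np\ge D_0$ and
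\begin{equation}\label{cond}
e^{-D}(p/\eps)^s\le1/D.
\end{equation}
Let $u\in(0,\infty)^N$ have $\av u=1$, and put $S:=\frac1{N(p+\eps)}\sum_i(a_i+\eps)u_i$. Then
\begin{enumerate}[(a)]
\item $\BE S^{-s}\le C\Phi_-(u)$;
\item $\BE S^s\,\BE S^{-s}-1\le\theta(\Phi(u)-1)+C/D$;
\item $\Phi_+(u)\,\BE S^{-s}-1\le C(\Phi(u)-1)+C/D$.
\end{enumerate}
\end{lemma}

\begin{proof}
We omit the argument $u$. Constants written $C_0$ depend only on $s_0$. Note that $\BE S=1$.

\emph{Positive moments.} For $r\ge3/2$ and a nonnegative vector $v$, the von Bahr--Esseen and Rosenthal inequalities (see the Appendix) give
\begin{equation}\label{ros}
\BE\Big|\frac1D\sum_i(a_i-p)v_i\Big|^r\le C_rD^{-\min\{r-1,\,r/2\}}\av{v^r}.
\end{equation}
Split $S-1=\sum(a_i-p)u_i/(N(p+\eps))$ as $S'+S''$, where $S'$ contains the terms with $u_i\le2$. We have $H(y)\le\min\{y^2,|y|^s\}$ if $s\le2$, and $H(y)\le y^2+|y|^s$ if $s>2$. So \eqref{ros} gives
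$$\BE H(S')\le C_0/D,\qquad \BE H(S'')\le C_0D^{-1/2}\av{u^s\BI_{u>2}}.$$
Since $\av{u^s\BI_{u>2}}\le C_0\av{h(u)}=C_0(\Phi_+-1)$, it follows that
\begin{equation}\label{pos}
\BE S^s-1=\BE h(S)\le C_0\BE H(S-1)\le C_0\big(D^{-1}+D^{-1/2}(\Phi_+-1)\big).
\end{equation}

\emph{Negative moments.} Let $I:=\{i:a_i=1\}$. If $I$ is empty, then $S\ge\eps/(2p)$. By \eqref{cond}, this event contributes at most $2^s/D$ to $\BE S^{-s}$. Otherwise $S\ge\sum_{i\in I}u_i/(2D)$, and convexity gives
$$S^{-s}\le\Big(\frac{2D}{|I|}\Big)^s\frac1{|I|}\sum_{i\in I}u_i^{-s}.$$
Given $|I|$, the last average has expectation $\Phi_-$. By Chernoff's bound,
$$\BE\big[(D/|I|)^s;\,I\ne\emptyset\big]\le2^s+D^se^{-D/8}\le C_0.$$
This proves (a), with a constant $C_0$.

\emph{The case $\Phi_+>K$.} Here $K\ge2$ is a constant that we now choose. By \eqref{pos} and (a),
$$\BE S^s\,\BE S^{-s}\le C_0\big(K^{-1}+D^{-1/2}\big)\Phi.$$
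Choose $K$ and $D_0$ so that the right side is at most $\theta\Phi/2$. As $\Phi\ge2$, we have $\Phi\le2(\Phi-1)$. This gives (b), and (c) follows from (a).

\emph{The case $\Phi_+\le K$.} Let $R:=64K^2$ and $v:=\min\{u,R\}$. Then $\av{u-v}\le R^{1-s}K\le1/8$. Let $S^{(i)}$ be $S$ with its $i$th summand deleted. Replacing $u$ by $v$ in $S^{(i)}$ gives a smaller sum of independent nonnegative terms. Its mean is at least $7/8-R/N\ge3/4$, and the second moments of its terms add up to at most $2R^2/D$. Hence, by the lower tail bound in the Appendix,
$$\BP(S^{(i)}<1/2)\le e^{-D/(64R^2)}.$$
If $a_i=1$, then $S\ge u_i/(2D)$. Since $a_i$ is independent of $S^{(i)}$,
$$\BE[S^{-s};\,S<1/2]\le\frac{2^s}D+(2D)^s\sum_iu_i^{-s}\,p\,\BP(S^{(i)}<1/2)\le\frac{C\Phi_-}D.$$
The function $x^{-s}-1+s(x-1)$ is at most $x^{-s}$ for $x<1/2$, and at most $C_0H(x-1)$ for $x\ge1/2$. Using \eqref{pos} and $\Phi_\pm-1\le\Phi-1$, we get
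\begin{equation}\label{neg}
\BE S^{-s}-1\le C\big(D^{-1}+D^{-1/2}(\Phi-1)\big).
\end{equation}
In the present case $\Phi_+$ and $\BE S^s$ are bounded. So (c) follows from \eqref{neg}, and (b) follows from \eqref{pos} and \eqref{neg} once $D_0$ is large.
\end{proof}

\subsection{The cofactors are nearly equal}

A \emph{line} is a row or a column. We call a function $F$ of $A$ \emph{tame} if changing one line of $A$ changes $F$ by at most $1/\log n$, and we write
$$\BE_F\,\Xi:=\BE[\Xi e^F]/\BE e^F.$$
A submatrix of $B$ has \emph{order} $m$ if it is $(m-1)\times m$ or $m\times(m-1)$. In the first case its \emph{cofactor vector} $w$ has $m$ coordinates, and $w_j$ is the permanent left after deleting column $j$. In the second case we delete rows. We always rescale so that $\av w=1$.

We consider two ranges.
\begin{itemize}
\item \emph{Sparse range:} $\log n-2\log\log n\le d\le2n^{0.9}$, with $s:=2-1/\log d$ and $s_0:=2$.
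\item \emph{Dense range:} $d\ge n^{0.9}$, with $s=s_0\ge2$ an arbitrary constant.
\end{itemize}

In both ranges \eqref{cond} holds for $n-O(\log n)\le N\le n$. Indeed, $p/\eps=dn^{1/2}\log^2n$, which makes this clear in the dense range and for $d\ge3\log n$. For $d\le3\log n$ we have $D=d-o(1)$, so the left side of \eqref{cond} is at most $(\log n)^{O(1)}n^{-1/(2\log d)}$. This is smaller than any power of $\log n$. It is for this step that we take $s$ slightly below $2$.

\begin{lemma}\label{flat}
In either range, let $F$ be tame and let $w$ be the cofactor vector of a fixed submatrix of order $n$ or $n-1$. Then $\BE_F[\Phi(w)-1]\le C/d$, where $C$ depends only on $s_0$.
\end{lemma}

\begin{proof}
Let $L:=\lceil(2s_0+1)\log n\rceil+1$ and $\kappa:=4s_0+3$. Consider a submatrix $B'$ that omits at most $2L+1$ lines of $B$. Let $F_0$ be the value of $F$ after the entries of $A$ in the omitted lines are set to zero. Then $F_0$ depends only on $B'$, and $|F-F_0|\le\kappa$. Replacing $F$ by $F_0$ and back again, we see that for every $\Xi\ge0$
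\begin{equation}\label{transfer}
\BE_F\,\Xi\le e^{2\kappa}\,\BE_F\big[\BE(\Xi\mid B')\big].
\end{equation}

Let $\phi_m$ be the maximum of $\BE_F[\Phi(w)-1]$ over all positions of a submatrix of order $m$. With $\psi(x):=(x^s+x^{-s})/2-1\ge0$, we have
$$\Phi(w)-1=\frac1{m^2}\sum_{j\ne k}\psi(w_j/w_k).$$
Take an $(m-1)\times m$ submatrix; the other shape is symmetric. Deleting two of its columns $j\ne k$ leaves a submatrix $B'$ of order $m-1$, whose cofactor vector $u$ is indexed by the rows. Expanding $w_j$ along column $k$ and $w_k$ along column $j$ gives
\begin{equation}\label{cavity}
\frac{w_j}{w_k}=\frac{\sum_ib_{ik}u_i}{\sum_ib_{ij}u_i}=\frac{S_k}{S_j}.
\end{equation}
Given $B'$, the variables $S_j,S_k$ are independent copies of the variable $S$ of Lemma \ref{step}, with $N=m-1$. Hence $\BE(\psi(w_j/w_k)\mid B')$ is the left side of Lemma \ref{step}(b). Taking $\theta=e^{-2\kappa-1}$ and using \eqref{transfer}, we obtain
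$$\phi_m\le e^{-1}\phi_{m-1}+C/d\qquad(n-L<m\le n).$$
Identity \eqref{cavity} also shows that $w_j/w_k\le(1+\eps)/\eps\le n^2$ always. So $\phi_{n-L}\le n^{2s_0}$, and iterating gives $\phi_{n-1},\phi_n\le1/n+C/d$.
\end{proof}

For an entry $e=(i,j)$, let $V_e$ be the permanent of $B$ without row $i$ and column $j$, divided by $Z$. Let $\Delta_e$ be the increase of $\log Z$ when $a_e$ is switched from $0$ to $1$. Then $\Delta_e$ does not depend on $a_e$, and
\begin{equation}\label{delta}
\Delta_e=\log(1+V_e)\ \text{ if }a_e=0,\qquad \Delta_e=-\log(1-V_e)\ \text{ if }a_e=1.
\end{equation}
Changing one line changes $\log Z$ by at most $\log((1+\eps)/\eps)\le2\log n$. In particular, $0\le\Delta_e\le2\log n$.

\begin{lemma}\label{infl}
(a) In the sparse range, for every tame $F$,
$$\BE_F\sum_eV_e\le\frac{Cn^2}d,\qquad \BE_F\sum_e\Big(\log(1+V_e)-\frac1d\Big)^2\le\frac{Cn^2}{d^3}.$$
(b) In the dense range, for every fixed $q\ge2$, we have $\|V_e\|_q\le C_q/d$ and $\|\Delta_e-1/d\|_q\le C_qd^{-3/2}$.
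\end{lemma}

\begin{proof}
Fix a row $i$, and let $w$ be the cofactor vector of the matrix $B'$ formed by the other rows. Put $\bar d:=n(p+\eps)=d+o(1)$ and $S:=\sum_jb_{ij}w_j/\bar d$. Then
$$V_{ij}=x_j/\bar d,\qquad\text{where }x_j:=w_j/S.$$

(a) We have $\av{h(x)}=\Phi_+(w)S^{-s}-1-s(S^{-1}-1)$, and $\BE(S^{-1}\mid B')\ge1$ by Jensen's inequality. So Lemma \ref{step}(c), \eqref{transfer} and Lemma \ref{flat} give
$$\BE_F\av{h(x)}\le C/d.$$
The first claim follows because $x_j\le2+Ch(x_j)$. For the second, consider the difference $|\log(1+x_j/\bar d)-\log(1+1/\bar d)|$. It is at most $|x_j-1|/d$ if $x_j\le2$, and at most $\log(1+(x_j-1)/d)$ if $x_j>2$. Since $\log^2(1+y)\le Cy^s$ for $y\ge0$, its square is at most
$$Cd^{-s}H(x_j-1)\le Cd^{-2}h(x_j).$$
Here we used $d^{-s}=ed^{-2}$. It remains to note that $\log(1+1/\bar d)=1/d+O(d^{-2})$, and to sum over $i$ and $j$.

(b) Apply Lemma \ref{flat} with $F=0$ and $s=r$, where $r\ge2$ is any constant. By symmetry, $\|w_j\|_r=O(1)$. By \eqref{ros} and Lemma \ref{step}(a),
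$$\|S-1\|_r=O(d^{-1/2}),\qquad\|1/S\|_r=O(1).$$
The same bounds hold for $S_j,S_k$ in \eqref{cavity}, by the case of order $n-1$. Since $r$ is arbitrary, H\"older's inequality shows that $w_j-w_k=w_k(S_k-S_j)/S_j$ is $O(d^{-1/2})$ in every fixed $L^q$. Averaging over $k$, the same is true of $w_j-1$, and hence of $x_j-1=(w_j-S)/S$. Thus $\|V_e-1/d\|_q=O(d^{-3/2})$ for every fixed $q$. Finally, \eqref{delta} and $\Delta_e\le2\log n$ give $|\Delta_e-V_e|\le8V_e^2\log n$.
\end{proof}

\subsection{Proof of \eqref{conceq}}

Let $f:=\log Z-E/d$. We show that $f$ is concentrated and that $\log X$ is close to $\log Z$. Let $m_r$ be the number of $r$-edge matchings in the graph of $A$, so that $m_n=X$, and put
$$Z(x):=\per(A+xJ)=\sum_{k=0}^nk!\,m_{n-k}\,x^k.$$
Note that $Z'(\eps)/Z(\eps)=\sum_eV_e$.

\vskip2mm
\noindent{\bf The case $d>n^{0.9}$.} Reveal the entries one at a time. The martingale difference of $f$ at the entry $e$ is $a_e-p$ times a conditional expectation of $\Delta_e-1/d$. By Burkholder's inequality and Lemma \ref{infl}(b),
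$$\|f-\BE f\|_q\le C_qnd^{-3/2}\le C_qn^{-0.35}.$$
By convexity of $Z(x)$ we have $1\ge X/Z\ge1-\eps\sum_eV_e$, and $\|\eps\sum_eV_e\|_q\le C_qn^{-0.4}$. Markov's inequality with $q=60$ now shows that the left side of \eqref{conceq} is $O(n^{-0.3})$ with probability $1-O(n^{-3})$, as required.

\vskip2mm
\noindent{\bf The case $d\le n^{0.9}$.} Here $p\le1/2$. We proceed in three steps.

\emph{Step 1: concentration of $f$.} Let $|\lambda|\le\lambda_0:=1/(2\log^2n)$, so that $F:=\lambda\log Z$ is tame. The probability measure with density proportional to $e^{\lambda f}$ is the tilt by $e^F$ of the product measure with parameter $p'$, where
$$\frac{p'}{1-p'}=e^{-\lambda/d}\frac p{1-p}.$$
Now $d':=np'=d+O(|\lambda|)$ lies in the sparse range, and $1/d'=1/d+O(d^{-2})$. So Lemma \ref{infl}(a), applied with $p'$, gives
\begin{equation}\label{tilted}
\BE\Big[e^{\lambda f}\sum_e\Big(\log(1+V_e)-\frac1d\Big)^2\Big]\le\frac{Cn^2}{d^3}\,\BE e^{\lambda f}.
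\end{equation}
Let $f_e$ be the value of $f$ when $a_e$ is set to $0$. The entropy of $e^{\lambda f}$ in the single variable $a_e$ is at most its variance divided by its mean. Therefore
$$\Ent_e(e^{\lambda f})\le pe^{\lambda f_e}\big(e^{\lambda(\Delta_e-1/d)}-1\big)^2\le4p\lambda^2e^{\lambda f_e}(\Delta_e-1/d)^2.$$
The right side does not depend on $a_e$. We may thus compute its expectation conditionally on $a_e=0$, an event of probability at least $1/2$. By \eqref{delta}, \eqref{tilted} and tensorization,
$$\Ent(e^{\lambda f})\le C\lambda^2nd^{-2}\,\BE e^{\lambda f}.$$
Herbst's argument gives $\log\BE e^{\lambda(f-\BE f)}\le C\lambda^2n/d^2$ for $|\lambda|\le\lambda_0$. Taking $|\lambda|=\min\{\lambda_0,d\sqrt{t/n}\}$, we conclude that with probability at least $1-2e^{-t}$
\begin{equation}\label{fconc}
|f-\BE f|\le C\sqrt{tn}/d+2t\log^2n.
\end{equation}

\emph{Step 2: only large matchings matter.} Let $g:=\log Z(\eps)-\log Z(\eps/e)$. Since $\log Z(e^y)$ is convex in $y$, we have $g\le\eps\sum_eV_e$. For $0\le\lambda\le\lambda_0/2$ the function $\lambda g$ is tame, so Lemma \ref{infl}(a) gives
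$$\frac{\partial}{\partial\lambda}\log\BE e^{\lambda g}=\BE_{\lambda g}\,g\le\frac{C\eps n^2}d.$$
Integrate up to $\lambda_0/2$ and apply Markov's inequality. With probability at least $1-n^{-3}$ we get $g\le k_0-1$, where
$$k_0:=\Big\lceil\frac{C\sqrt n}{d\log^2n}+12\log^3n\Big\rceil+1.$$
In that case $Z(\eps/e)\ge e^{1-k_0}Z$, while the terms with $k>k_0$ contribute at most $e^{-k_0}Z$ to $Z(\eps/e)$. As $k!\,\eps^k\le1$ for $k\le n$, it follows that
\begin{equation}\label{fewholes}
Z\le e^{k_0}\sum_{k\le k_0}m_{n-k}.
\end{equation}

\emph{Step 3: augmenting paths.} We compare $m_{n-k}$ with $X$ through short augmenting paths, as in \cite{JS}. Write $N(W)$ for the neighborhood of a vertex set $W$. By Lemma \ref{expand} in the Appendix, with probability at least $1-n^{-3}$, every set $W$ of rows or of columns with $n^{0.01}\le|W|\le n/3$ has $|N(W)|\ge2|W|$. Assume this, and assume that $X>0$.

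Let $\mathcal M$ be a matching with $n-k$ edges, where $k\ge1$. Direct all edges from rows to columns, and add the reverse arcs of the edges of $\mathcal M$. Let $W_r$ be the set of rows that can be reached from an unmatched row in at most $2r$ steps. As long as $N(W_r)$ contains no unmatched column,
$$|W_{r+1}|=k+|N(W_r)|.$$
This is at least $k+|W_r|$ by Hall's condition. Once $|W_r|\ge n^{0.01}$, it is also at least $2\min\{|W_r|,\lfloor n/3\rfloor\}$. So within $O(n^{0.01}/k+\log n)$ steps we reach either an unmatched column or more than $n/2$ columns.

The same argument applies backwards from the unmatched columns, and two sets of more than $n/2$ columns must meet. Hence there is a directed walk of length $O(n^{0.01}/k+\log n)$ from an unmatched row to an unmatched column. A shortest such walk is an augmenting path. The path and the augmented matching determine $\mathcal M$, so
$$m_{n-k}\le\exp\big(C(n^{0.01}/k+\log n)\log n\big)\,m_{n-k+1}.$$
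Multiplying these inequalities and using \eqref{fewholes}, we find
\begin{equation}\label{remove}
0\le\log Z-\log X\le C(n^{0.01}+k_0)\log^2n\le C\sqrt n/d+n^{0.02}.
\end{equation}

Now \eqref{fconc} and \eqref{remove} imply \eqref{conceq}, because $p^{-1/2}=\sqrt{n/d}\ge n^{0.05}$. The total probability of failure is at most $2e^{-t}+2n^{-3}\le3e^{-t}$.

\subsection{Proof of \eqref{centre}}

Use Lemma \ref{infl} with $F=0$, together with symmetry. For $d\le n^{0.9}$, also condition on $a_e=0$ as in Step 1. For all $d\ge\log n-\log\log n$ this gives
$$\BE V_e=O(1/d),\qquad\BE(\Delta_e-1/d)^2=O(d^{-3}).$$
Row expansion gives $\sum_j(a_{ij}+\eps)V_{ij}=1$, and \eqref{delta} gives $a_eV_e=a_e(1-e^{-\Delta_e})$. Taking expectations,
$$d\,\BE(1-e^{-\Delta_e})=1-O(n\eps/d).$$
Since $e^{-y}=1-y+O(y^2)$ for $y\ge-1$, we deduce that
$$\BE\Big(\Delta_e-\frac1d\Big)=1-e^{1/d}\,\BE e^{-\Delta_e}+O(d^{-3})=\frac1{2d^2}+O\Big(\frac1{d^3}+\frac{n\eps}{d^2}\Big).$$
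Therefore
$$\frac{\partial\mu(n,p)}{\partial p}=\sum_e\BE\Delta_e=\frac np+\frac1{2p^2}+O\Big(\frac1{np^3}+\frac{n\eps}{p^2}\Big).$$
We integrate from $p$ to $1$ and use $\mu(n,1)=\log n!+O(n\eps)$. This gives \eqref{centre} and completes the proof of Lemma \ref{conc}.

\section{Proof of Theorems \ref{main} and \ref{window}}\label{theorem}

Write $d_n:=np_n$, and let $\mathcal I_n$ be the event that $G_n$ has no isolated vertex.

\subsection{Existence of perfect matchings}\label{exist}

We first show that, almost surely, $X_n>0$ for all large $n$ if \eqref{test} holds, and $X_n=0$ infinitely often if it fails. The criterion resembles the test of Robbins and Siegmund \cite{RS} for the minimum of uniform variables.

Suppose that \eqref{test} holds. Then $d_n\to\infty$ and the terms of the series eventually decrease, so $nd_ne^{-d_n}\to0$. In particular $\nu_n\to0$ and $\BP(\mathcal I_n)\to1$.

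If $\mathcal I_n$ holds and $\mathcal I_{n+1}$ fails, then either a new vertex is isolated, or an old vertex has lost an edge and become isolated. Regularity gives $n(p_n-p_{n+1})\le p_{n+1}$. Hence
$$\BP(\mathcal I_n\setminus\mathcal I_{n+1})\le2e^{-d_{n+1}}+2n^2(p_n-p_{n+1})(1-p_{n+1})^n\le Cd_{n+1}e^{-d_{n+1}},$$
which is summable. Almost surely $\mathcal I_n$ holds infinitely often, so it holds for all large $n$. By Lemma \ref{hall} in the Appendix,
$$\BP(\mathcal I_n,\,X_n=0)\le Cnd_n^2e^{-2d_n}+n^{-3/2},$$
which is summable as well. Thus $X_n>0$ for all large $n$.

Now suppose that \eqref{test} fails. Then $\sum d_n(1-p_n)^n=\infty$. Indeed, the indices with $d_n>3\log n$ contribute a finite amount to \eqref{test}, and for the others $(1-p_n)^n\sim e^{-d_n}$.

Let $N$ be a large power of $2$ and let $N/2<i\le N$. Let $R_i$ be the number of $n\in[N,2N)$ for which row $i$ is isolated in $G_n$. Condition on the first such $n$. Isolation at time $n+r\le 2N$ requires $r$ further independent labels to exceed $p_{2N}$, so $\BE(R_i\mid R_i>0)\le1/p_{2N}$. It follows that
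$$\sum_{N/2<i\le N}\BP(R_i>0)\ge\frac N2\,p_{2N}\sum_{N\le n<2N}(1-p_n)^n\ge\frac14\sum_{N\le n<2N}d_n(1-p_n)^n.$$
The events $R_i>0$ involve different rows, so they are independent. By the Borel--Cantelli lemma, infinitely many of them occur.

\vskip2mm
Condition \eqref{test} implies $c=0$, and Corollary \ref{compare} applies whenever $c<\infty$. So it remains to study $E_n^*$ at the times when $X_n>0$. For fixed $x>0$, the Berry--Esseen theorem gives
\begin{equation}\label{BE}
\BP\big(\pm E_n^*\ge(x+o(1))\sqrt{2\log\log n}\big)=(\log n)^{-x^2+o(1)}.
\end{equation}

When $0<c<\infty$, we need to know that the edge count is almost independent of the isolated vertices. A \emph{test} is a triple $(v,r,q)$, where $v$ is a row or a column. It \emph{fails} if the first $r$ labels in the line $v$ all exceed $q$.

\begin{lemma}\label{decouple}
Let $0<c<\infty$, $N\le m\le2N$ and $y\in[-\infty,\infty)$. Consider at most $8N$ tests, for each of which both $q$ and the probability of failure are at most $N^{-1+o(1)}$. Let $\Lambda$ be the sum of their probabilities of failure. Let $\Gamma$ be the sum, over pairs of tests on the same line, of the probability that both fail. Then
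$$\BP(E_m^*\ge y,\text{ no test fails})\le\BP(E_m^*\ge y)\,e^{-\Lambda}+\Gamma+N^{-1/2+o(1)}.$$
\end{lemma}

\begin{proof}
We use a covariance inequality of the type in \cite{Newman}. Let $\chi_0$ be the indicator of $E_m^*\ge y$, and let $\chi_1,\chi_2,\dots$ indicate that the tests do not fail. These are non-increasing functions of the labels, and so is $\sum_{b>a}\chi_b-\prod_{b>a}\chi_b$. Harris's inequality gives $\Cov(\chi_a,\prod_{b>a}\chi_b)\le\sum_{b>a}\Cov(\chi_a,\chi_b)$. By induction,
$$\BE\prod_a\chi_a\le\prod_a\BE\chi_a+\sum_{a<b}\Cov(\chi_a,\chi_b).$$
Tests on the same line contribute at most $\Gamma$ to the last sum, and tests on distinct parallel lines are independent. A row test and a column test share at most one label, so their covariance is at most $N^{-3+o(1)}$.

Finally, $p_m\sim(\log m)/m$. Removing a line $v$ from $G_m$ deletes $N^{o(1)}$ edges on average. The number of remaining edges is independent of that line, and takes each value with probability at most $N^{-1/2+o(1)}$. So conditioning on the failure of one test changes $\BE\chi_0$ by at most $N^{-1/2+o(1)}$. Hence $\Cov(\chi_0,\chi_b)\le N^{-3/2+o(1)}$, and summing proves the lemma.
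\end{proof}

\subsection{Upper bound}

We begin with a bound of the kind proved by Kiefer \cite{Kiefer} for empirical processes. With probability one,
\begin{equation}\label{edgeupper}
\limsup_{n\to\infty}\frac{|E_n^*|}{\sqrt{2\log\log n}}\le1.
\end{equation}
To see this, consider
$$Q(n,t):=\sum_{i,j\le n}\frac{\BI_{U_{ij}\le t}-t}{1-t}.$$
It is a martingale in $t\in[0,1)$, and it has independent centered increments in $n$. Hence $\sup_{t\le t_0}e^{\beta Q(n,t)/2}$ is a submartingale in $n$, for every real $\beta$. Two applications of Doob's $L^2$ inequality give
$$\BE\sup_{n\le N,\,t\le t_0}e^{\beta Q(n,t)}\le16\,\BE e^{\beta Q(N,t_0)}.$$
Fix $\rho>1$ and put $n_k:=\lfloor\rho^k\rfloor$. Take $N=n_{k+1}$ and $t_0=p_{n_k}$, and let
$$v_k^2:=\Var Q(N,t_0),\qquad y:=\rho\sqrt{2\log k},\qquad\beta:=\pm y/v_k.$$
Since $\beta\to0$ and the summands are bounded, $\BE e^{\beta Q(N,t_0)}=e^{(1+o(1))y^2/2}$. So the supremum of $|Q(n,t)|$ over $n\le N$, $t\le t_0$ exceeds $yv_k$ with probability at most $k^{-\rho^2+o(1)}$, which is summable.

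For $n_k\le n\le n_{k+1}$ we have $Q(n,p_n)=E_n^*\sqrt{n^2p_n/(1-p_n)}$. By regularity, the square root is at least $(1-o(1))v_k/\rho$. Thus the left side of \eqref{edgeupper} is at most $\rho^2$, and we let $\rho\to1$.

This gives the upper bounds in Theorem \ref{main}, and in Theorem \ref{window} for $c\le1$.

\vskip2mm
Now let $1<c<\infty$, and fix $0<\eta<1$. Cover the large integers by consecutive intervals $[m,m+\ell]$ with $\ell=\lceil m/(\log m)^{1+\eta}\rceil$. There are $O(k^{1+\eta})$ left endpoints $m$ in $[2^k,2^{k+1})$.

For $n\in[m,m+\ell]$, the difference $E_n-E_m$ is a sum of independent variables bounded by $1$, with total variance at most $4m\ell p_m$. By Bernstein's inequality, it deviates from its mean by more than $m\sqrt{p_m}$ with probability $\exp(-\Omega((\log m)^{1+\eta}))$. This is summable over $n$. Together with \eqref{edgeupper}, it shows that almost surely
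\begin{equation}\label{local}
E_n^*=E_m^*+o\big(\sqrt{\log\log m}\big)\qquad(m\le n\le m+\ell).
\end{equation}

If $X_n>0$ for some $n\in[m,m+\ell]$, then none of the tests $(v,m+\ell,p_m)$ fails, where $v$ runs over the vertices of $G_m$. For these tests $\Gamma=0$. Since $\ell p_m\to0$, we also have $\Lambda=(c+o(1))\log\log m$. By Lemma \ref{decouple} and \eqref{BE}, for fixed $x>0$,
$$\BP\big(E_m^*\ge x\sqrt{2\log\log m},\ X_n>0\text{ for some }n\in[m,m+\ell]\big)\le(\log m)^{-x^2-c+o(1)}.$$
If $x^2>2-c$ and $\eta$ is small, this is summable over the left endpoints. With \eqref{local}, it gives the upper bound $\sqrt{2-c}$ for $1<c<2$.

For $2<c<\infty$ we take $y=-\infty$ in Lemma \ref{decouple}. The resulting bound $(\log m)^{-c+o(1)}$ is summable when $\eta<c-2$, so $X_n=0$ for all large $n$. The case $c=\infty$ follows by monotonicity, on comparing with the regular sequence for which $\nu_n=3\log\log n$.

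\subsection{Lower bound}

Let $c<2$, and fix $x>0$ with $x^2<\min\{1,2-c\}$. For large $N$ and $n\in[N,2N]$, put
$$y:=x\sqrt{2\log\log N},\qquad\mathcal H_n:=\mathcal I_n\cap\{E_n^*\ge y\}.$$
We claim that there are a constant $\gamma<1$ and sets $\mathcal T_N\subset[N,2N]$ of at most $\log N$ integers such that
\begin{equation}\label{block}
\BP\Big(\bigcup_{n\in\mathcal T_N}\mathcal H_n\Big)\ge(\log N)^{-\gamma}.
\end{equation}

By Harris's inequality and \eqref{BE},
$$\BP(\mathcal H_n)\ge\BP(E_n^*\ge y)\,(1-e^{-d_n})^{2n}\ge(\log N)^{-x^2-c+o(1)}.$$
So for $c=0$ we can take $\mathcal T_N=\{N\}$. For $c>0$, fix $0<\eta<\min\{1,2-c-x^2\}$, and let
$$R:=\lfloor(\log N)^{1-\eta}\rfloor,\qquad\mathcal T_N:=\{N+r\lfloor N/R\rfloor:1\le r\le R\}.$$
Given $n<n'$ in $\mathcal T_N$, apply Lemma \ref{decouple} with $m=n$. We use the tests $(v,n,p_n)$ for the vertices of $G_n$ and $(v,n',p_{n'})$ for the vertices of $G_{n'}$. Here $\Lambda=(2c+o(1))\log\log N$, and
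$$\Gamma\le\nu_n(1-p_{n'})^{n'-n}\le\nu_n\exp\big(-(\log N)^\eta/3\big).$$
Therefore $\BP(\mathcal H_n\cap\mathcal H_{n'})\le(\log N)^{-x^2-2c+o(1)}$. By the second moment method, the left side of \eqref{block} is at least
$$\frac{\big(\sum_n\BP(\mathcal H_n)\big)^2}{\sum_{n,n'}\BP(\mathcal H_n\cap\mathcal H_{n'})}\ge(\log N)^{\min\{1-\eta-x^2-c,\;-x^2\}+o(1)}.$$
Both exponents exceed $-1$, which proves \eqref{block}.

Next we make the blocks independent. Let $N_k:=\lceil\exp(k\log^2k)\rceil$, so that $\delta_k:=N_{k-1}/N_k\le2\exp(-\log^2k)$. For each $k$, form a new array by replacing the labels $U_{ij}$ with $i,j\le2N_{k-1}$ by fresh independent copies. Consider the event in \eqref{block} for $N=N_k$, evaluated on the $k$th new array. These events are independent, and $\sum_k(\log N_k)^{-\gamma}=\infty$. So almost surely infinitely many of them occur.

It remains to return to the original array. For $n\in\mathcal T_{N_k}$ we exclude three events.
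\begin{itemize}
\item The two values of $E_n^*$ differ by more than $1$. By Chebyshev's inequality, this has probability $O(\delta_k^2)$.
\item One of the first $2N_{k-1}$ rows or columns is isolated in $G_n$. This has probability at most $2\nu_n\delta_k=O(\delta_k\log k)$.
\item $\mathcal I_n$ holds but $X_n=0$. By Lemma \ref{hall}, this has probability at most $n^{-1+o(1)}$.
\end{itemize}
These bounds are summable over all $k$ and all $n\in\mathcal T_{N_k}$. The remaining rows and columns are the same in the two arrays. Hence, almost surely, there are infinitely many $n$ with
$$X_n>0\qquad\text{and}\qquad E_n^*\ge(x-o(1))\sqrt{2\log\log n}.$$
Corollary \ref{compare} now gives the lower bound for the $\limsup$ in both theorems.

Finally, assume \eqref{test}. The same argument with $\mathcal T_N=\{N\}$ and the event $\{E_N^*\le-y\}$ shows that $\liminf E_n^*/\sqrt{2\log\log n}\le-1$. Since $X_n>0$ for all large $n$, this and \eqref{edgeupper} give the $\liminf$ in \eqref{LIL}. The proofs of Theorems \ref{main} and \ref{window} are complete.

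\section{Proof of Theorem \ref{iid}}\label{general}

We use the orthogonal decomposition of the permanent, as developed by Rempa{\l}a and Weso{\l}owski \cite{RW}, and compare it with that of a product. By scaling, assume that $\alpha=1$. For a finite set $I$ of positions, let $x_I:=\prod_{e\in I}(\xi_e-1)$. These variables are orthogonal, and $\BE x_I^2=\tau^{2|I|}$.

Let $P_{n,k}$ be the sum of $x_I$ over the $k$-subsets of $[n]^2$ that are matchings, and let $Q_{n,k}$ be the sum over all other $k$-subsets. With $(n)_k:=n(n-1)\cdots(n-k+1)$,
$$\frac{\per(\xi_{ij})_{i,j\le n}}{n!}=\sum_{k=0}^n\frac{P_{n,k}}{(n)_k},\qquad
\Pi_n:=\prod_{e\in[n]^2}\Big(1+\frac{\xi_e-1}n\Big)=\sum_{k\ge0}\frac{P_{n,k}+Q_{n,k}}{n^k}.$$
Both $P_{n,k}$ and $Q_{n,k}$ are martingales in $n$. The set $[n]^2$ has at most $n^{2k}/k!$ subsets of size $k$, and at most $(k^2/n)\,n^{2k}/k!$ of them are not matchings. So Doob's inequality gives
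$$\Big\|\max_{n\le2N}|P_{n,k}|\Big\|_2\le\frac{2(2N\tau)^k}{\sqrt{k!}},\qquad
\Big\|\max_{n\le2N}|Q_{n,k}|\Big\|_2\le\frac k{\sqrt N}\cdot\frac{2(2N\tau)^k}{\sqrt{k!}}.$$
For $k\le n$ we have $(n)_k\ge(n/e)^k$, and hence $0\le1/(n)_k-n^{-k}\le(k^2/n)(e/n)^k$. Therefore
$$\bigg\|\max_{N\le n\le2N}\Big|\frac{\per(\xi_{ij})_{i,j\le n}}{n!}-\Pi_n\Big|\bigg\|_2\le2\sum_{k\ge0}\Big(\frac{k^2}N+\frac k{\sqrt N}\Big)\frac{(2e\tau)^k}{\sqrt{k!}}=O(N^{-1/2}).$$
Applying Chebyshev's inequality and the Borel--Cantelli lemma along powers of $2$, we find that almost surely
\begin{equation}\label{perprod}
\per(\xi_{ij})_{i,j\le n}/n!=\Pi_n+O(n^{-1/3}).
\end{equation}

Since the variance is finite, almost surely $\max_{e\in[n]^2}|\xi_e|=o(n)$ and $n^{-2}\sum_{e\in[n]^2}(\xi_e-1)^2\to\tau^2$. Thus
$$\log\Pi_n=\frac1n\sum_{e\in[n]^2}(\xi_e-1)-\frac{\tau^2}2+o(1).$$
The sums on the right are the partial sums of one iid sequence at the times $n^2$. By Strassen's invariance principle \cite{Strassen}, they equal $\tau W(n^2)+o(n\sqrt{\log\log n})$ for a Brownian motion $W$. The LIL for $W$ holds along the squares, because $W$ oscillates by only $O(\sqrt{n\log n})$ on $[n^2,(n+1)^2]$. So $\log\Pi_n$ satisfies the two-sided LIL with constant $\tau$. In particular $\Pi_n=n^{o(1)}$, so the error in \eqref{perprod} is $o(\Pi_n)$. This proves the theorem.

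\section{Appendix}

The following two estimates are of a standard kind; compare \cite{ER} and \cite[Section 4.1]{JLR}. In both, the graph is $G(n,n,p)$ with $d=np\ge\log n-\log\log n$.

\begin{lemma}\label{expand}
With probability at least $1-n^{-3}$, every set $W$ of rows or of columns with $n^{0.01}\le|W|\le n/3$ has $|N(W)|\ge2|W|$.
\end{lemma}

\begin{proof}
By monotonicity we may take $d=\log n-\log\log n$. Let $r=|W|$. If $r\le n/d^2$, then $|N(W)|$ is binomial with mean between $(d-1)r$ and $dr$. By Chernoff's bound, the expected number of bad sets of size $r$ in one class is at most
$$\binom nr e^{-(d-1)r}(ed)^{2r}\le\big(en^{0.99}e^{1-d}(ed)^2\big)^r\le n^{-r/200}.$$
If $n/d^2<r\le n/3$, it is at most
$$\binom nr\binom n{2r}(1-p)^{r(n-2r)}\le\big((ed^2)^3e^{-d/3}\big)^r\le e^{-r}.$$
Now sum over $r\ge n^{0.01}$.
\end{proof}

\begin{lemma}\label{hall}
The probability that there is no isolated vertex and no perfect matching is at most $Cnd^2e^{-2d}+n^{-3/2}$.
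\end{lemma}

\begin{proof}
Take a smallest set $W$, in either class, that violates Hall's condition, and let $r=|W|\ge2$. By minimality, $|N(W)|=r-1$ and every vertex of $N(W)$ has at least two neighbors in $W$. The complement of $N(W)$ in its class also violates Hall's condition, so $r\le(n+1)/2$. The expected number of such sets of size $r$ is at most
$$2\binom nr\binom n{r-1}\binom r2^{r-1}p^{2r-2}(1-p)^{r(n-r+1)}\le n(Cd^2)^{r-1}e^{-dr(1-(r-1)/n)}.$$
The term $r=2$ is $O(nd^2e^{-2d})$. Each term with $3\le r\le6$ is at most $n^{-2+o(1)}$. The remaining terms add up to at most $n\sum_{r\ge7}(Cd^2e^{-d/2})^r\le n^{-5/2+o(1)}$.
\end{proof}

\noindent{\bf Standard inequalities.} We have used the following; see \cite{BLM,HH,Petrov}.
\begin{itemize}
\item \emph{Von Bahr--Esseen and Rosenthal.} Let $\zeta_i$ be independent and centered. Then $\BE|\sum\zeta_i|^r\le2\sum\BE|\zeta_i|^r$ for $1\le r\le2$. For $r\ge2$, we have $\BE|\sum\zeta_i|^r\le C_r\big(\sum\BE|\zeta_i|^r+(\sum\BE\zeta_i^2)^{r/2}\big)$, with $C_r$ bounded on bounded intervals.
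\item \emph{Lower tail.} For independent $\zeta_i\ge0$ and $t>0$, we have $\BP\big(\sum\zeta_i\le\sum\BE\zeta_i-t\big)\le\exp\big(-t^2/(2\sum\BE\zeta_i^2)\big)$.
\item \emph{Burkholder.} For martingale differences $\zeta_i$ and $q\ge2$, we have $\|\sum\zeta_i\|_q\le C_q(\sum\|\zeta_i\|_q^2)^{1/2}$.
\item \emph{Entropy.} For $\Xi>0$ let $\Ent\,\Xi:=\BE[\Xi\log\Xi]-\BE\Xi\log\BE\Xi$. Then $\Ent\,\Xi\le\Var\Xi/\BE\Xi$. For a function of independent variables, $\Ent\,\Xi\le\sum_e\BE\,\Ent_e\Xi$, where $\Ent_e$ is the entropy in the $e$th variable (tensorization). If $f$ is bounded and $\Ent(e^{\lambda f})\le v\lambda^2\BE e^{\lambda f}$ for all $|\lambda|\le\lambda_0$, then $\log\BE e^{\lambda(f-\BE f)}\le v\lambda^2$ for these $\lambda$ (Herbst).
\item \emph{Harris.} Two bounded non-increasing functions of independent variables have nonnegative covariance.
\end{itemize}

\end{document}
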